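\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Every expanding Perron number is the growth rate of a finitely generated subgroup of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth rates of finitely generated subgroups of free groups are the spectral radii of non-backtracking matrices of finite graphs. They are known to be weak Perron numbers, and to be dense in $[1,\infty)$. We determine them exactly: a number $\lambda>1$ occurs, in a free group of suitable rank, if and only if it is an algebraic integer all of whose conjugates $z$ satisfy $1<|z|\leq\lambda$. The same construction identifies all divisors of non-backtracking characteristic polynomials, and hence all poles of Ihara zeta functions. It also produces leafless graphs whose non-backtracking matrices have arbitrarily large Jordan blocks.
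\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $F_r$ be the free group of rank $r$, with the word length $|\cdot|$ of a free basis. The \emph{growth rate} of a subgroup $H\leq F_r$ is
$$\omega(H):=\limsup_{n\to\infty}\,\#\{h\in H\colon |h|\leq n\}^{1/n}.$$
For finitely generated subgroups, this is a graph eigenvalue. Call a finite connected graph $G$ a \emph{core} if all its degrees are at least $2$; loops and multiple edges are allowed. Its \emph{non-backtracking matrix} $B=B_G$ is indexed by the oriented edges:
$$B_{e,e'}=
\begin{cases}
1 & \text{if $e'$ starts where $e$ ends and is not the reverse of $e$},\\
0 & \text{otherwise}.
\end{cases}
$$
Write $\chi_G(x):=\det(xI-B)$, and let $\rho(G)$ be the spectral radius of $B$. By the correspondence between subgroups and graph immersions \cite{stallings}, the growth rates of the non-trivial finitely generated subgroups of $F_r$ are exactly the numbers $\rho(G)$, where $G$ is a core of maximum degree at most $2r$; see \cite{lwy,timar}. The number $\rho(G)$ is also the growth rate of the universal covering tree of $G$.

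Which numbers arise in this way? The Perron--Frobenius theorem shows that $\lambda=\rho(G)$ is a \emph{weak Perron number}, i.e. a positive algebraic integer whose conjugates have modulus at most $\lambda$. For general non-negative integer matrices there is no further constraint, by a theorem of Lind \cite{lind}, and Thurston \cite{thurston} proved the same for growth rates of post-critically finite interval maps. For subgroups of free groups, Louvaris, Wise and Yehuda \cite{lwy} showed that the values obtained in $F_r$ are dense in $[1,2r-1]$. Another proof was given by Tim\'ar \cite{timar}, and extensions appear in \cite{clwy}. Kwon \cite{kwon} solved the exact realization problem for groups with two generators, leaving the general case open. We give the complete list of the numbers that occur in some free group.

\begin{thm}
\label{th:growth}
For a real number $\lambda>1$, the following are equivalent.
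\begin{enumerate}
\item[(a)] $\lambda=\omega(H)$ for some $r$ and some finitely generated $H\leq F_r$.
\item[(b)] $\lambda=\rho(G)$ for some core $G$.
\item[(c)] $\lambda$ is an algebraic integer, and each of its conjugates $z$ satisfies $1<|z|\leq\lambda$.
\end{enumerate}
\end{thm}

Thus the only constraint beyond Perron's is that $\lambda$ be \emph{expanding}, meaning that no conjugate lies in the closed unit disc. For instance, the golden ratio and all Salem numbers are excluded, whereas $\frac{5+\sqrt5}{2}$ occurs. The rank $r$ is allowed to depend on $\lambda$, and this is unavoidable even for $\lambda$ close to $1$, as we show at the end of the paper. We do not determine the least possible $r$, so the version of the problem with a prescribed degree bound, which is the setting of \cite{lwy,timar,kwon}, remains open.

The substance of Theorem \ref{th:growth} is the implication (c)$\Rightarrow$(b). We deduce it from a statement in which other eigenvalues are prescribed as well.

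\begin{thm}
\label{th:main}
Let $P\in\Z[x]$ be monic, with a simple root $\lambda>1$, and suppose that every other root $z$ satisfies $1<|z|<\lambda$. Then there is a core $G$, without loops or multiple edges, such that $\rho(G)=\lambda$ and $P$ divides the minimal polynomial of $B_G$.
\end{thm}

\begin{cor}
\label{cor}
A monic polynomial $P\in\Z[x]$ divides $\chi_G$ for some core $G$ if and only if each root of $P$ is a root of unity or has modulus greater than $1$.
\end{cor}

The Ihara zeta function of $G$ is $\det(I-uB_G)^{-1}$, see \cite{bass,terras}. Its possible poles are therefore exactly the roots of unity and the reciprocals of the expanding algebraic integers. Note also that $P$ may have repeated roots in Theorem \ref{th:main}. Take $P=(x-n)Q^j$, where $Q$ is the minimal polynomial of an expanding algebraic integer $\alpha$ and $n$ is a large integer. Then $B_G$ has a Jordan block of size at least $j$ at $\alpha$. That $B_G$ can fail to be diagonalizable at all was shown by Heysse, Lorenzen and Reinhart \cite{hlr}, who thereby disproved a conjecture of Torres.

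\section{Outline of the proof}
\label{outline}

Fix $P$ and $\lambda$ as in Theorem \ref{th:main}, and put $d:=\deg P$. To treat all roots at once, we work in the algebra
$$\A:=\R[x]/(P),\qquad\text{which contains the lattice}\qquad\cO:=\Z[x]/(P).$$
Let $\xi$ be the class of $x$. An element $f\in\A$ has a value $f(z)$ at each root $z$ of $P$, and is invertible if and only if none of these values is zero. In particular, we may define, for $\ell\geq1$ and $f,f'\in\A$,
\begin{equation}
\label{current}
J_\ell(f,f'):=\frac{\xi^\ell f'-f}{\xi^{2\ell}-1}.
\end{equation}

Consider a core $\Gamma$ in which each edge $e$ has a positive integer length $\ell(e)$, and each vertex $v$ has an invertible label $f_v\in\A$. To an edge $e$ oriented from $v$ to $w$, attach the \emph{current} $J(e):=J_{\ell(e)}(f_v,f_w)$.

\begin{lemma}
\label{lm:eigen}
Suppose that every current has a positive value at $\lambda$, and that
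\begin{equation}
\label{vertex}
\sum_{e\text{ starting at }v}J(e)=f_v\qquad\text{for every vertex }v.
\end{equation}
Let $G$ be obtained by replacing each edge $e$ of $\Gamma$ with a path of length $\ell(e)$. Then $\rho(G)=\lambda$, and $P$ divides the minimal polynomial of $B_G$.
\end{lemma}

\begin{proof}
If the oriented edge $e$ from $v$ to $w$ becomes the path $e_1,\ldots,e_\ell$, put $g(e_i):=\xi^{i-1}J(e)$. Clearly $(Bg)(e_i)=\xi g(e_i)$ for $i<\ell$. For $i=\ell$, equation \eqref{vertex} at $w$ gives
$$(Bg)(e_\ell)=f_w-J_\ell(f_w,f_v)=\xi^\ell J_\ell(f_v,f_w)=\xi g(e_\ell).$$
Thus $Bg=\xi g$. Evaluation at $\lambda$ gives a positive eigenvector of the non-negative matrix $B$, so $\rho(G)=\lambda$. If a polynomial $Q\in\Z[x]$ annihilates $B$, then $Q(\xi)g=0$, and hence $Q(\xi)f_v=0$ by \eqref{vertex}. As $f_v$ is invertible, $P$ divides $Q$.
\end{proof}

For example, take two vertices labeled $1$, joined by three edges of lengths $1,1,2$. Equation \eqref{vertex} becomes
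$$\frac{2}{\xi+1}+\frac{1}{\xi^2+1}=1,$$
which holds for $P=x^3-x^2-2$. In general, we look for identities between such fractions with non-negative integer coefficients, a technique used by Salez \cite{salez} for adjacency eigenvalues of trees. Since all currents must be positive at $\lambda$, the coefficients here are bounded in terms of the lengths and labels, and we cannot simply clear denominators.

We proceed by rounding instead. Step 1 establishes a positivity property of the powers of $\xi$, akin to the cone argument of Lind \cite{lind}. In Step 2, we choose a finite set of labels and large lengths for which every real solution of the equation at one vertex is close to an integer solution. In Step 3, we solve the equations for all labels simultaneously, with real edge multiplicities that are symmetric and much larger than the rounding errors. In Step 4, these real solutions are written as averages of integer ones, which are then glued into a graph by counting half-edges, as in Leighton's theorem on common covers \cite{leighton}. Theorem \ref{th:growth} and Corollary \ref{cor} are derived in Step 5.

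\section{Preliminaries}
\label{prelim}

We first recall some classical facts, for which we refer to \cite{bass,ks,terras}. They are needed only in Step 5.

\begin{lemma}
\label{lm:classical}
Let $G=(V,E)$ be a core.
\begin{enumerate}
\item[(a)] All roots of $\chi_G$ have modulus at least $1$, and $|\chi_G(0)|=\prod_{v}(\deg v-1)$.
\item[(b)] $(x^2-1)^{|E|-|V|}$ divides $\chi_G$.
\item[(c)] Replacing every edge with a path of length $m$ turns $\chi_G(x)$ into $\chi_G(x^m)$.
\item[(d)] If $G'$ is a finite connected cover of $G$, then $\chi_G$ divides $\chi_{G'}$.
\end{enumerate}
\end{lemma}

For (a), note that reversing the edges that index the rows of $B$ gives a symmetric block-diagonal matrix, whose block at $v$ has eigenvalues $\deg v-1,-1,\ldots,-1$. Part (b) follows from the Ihara--Bass formula, part (c) from the Euler product for the zeta function, and part (d) from lifting functions to the cover.

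We also need two observations from finite-dimensional convexity.

\begin{lemma}
\label{lm:stable}
Let $y$ be an interior point of the convex cone generated by $v_1,\ldots,v_n$. If $y',v_1',\ldots,v_n'$ are sufficiently close to $y,v_1,\ldots,v_n$, then $y'$ is a non-negative combination of $v_1',\ldots,v_n'$.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples converging to $y,v_1,\ldots,v_n$. For each of them, Farkas' lemma gives a linear form of norm $1$ that is non-negative on the $v_i'$ and negative at $y'$. A subsequential limit is a non-zero form that is non-negative on the original cone and non-positive at $y$. This is impossible at an interior point.
\end{proof}

\begin{lemma}
\label{lm:hull}
Equip $\R^n$ with any norm. Let $S$ be an affine subspace, every point of which is at distance at most $1$ from $S\cap\Z^n$. Then each $m\in S$ is a convex combination of points of $S\cap\Z^n$ at distance at most $2$ from $m$.
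\end{lemma}

\begin{proof}
Let $Z$ be the finite set of those points. If $m$ is outside its convex hull, there is a linear form $\psi$ on the vector space $S-m$ such that $\psi(p-m)>0$ for all $p\in Z$. Choose $v\in S-m$ with $\|v\|=1$ and $\psi(v)=\|\psi\|$, and then $p\in S\cap\Z^n$ with $\|p-(m-v)\|\leq1$. We have $p\in Z$, but $\psi(p-m)=\psi(p-m+v)-\|\psi\|\leq0$.
\end{proof}

\section{Proof}
\label{proof}

We keep the notation of Section \ref{outline}, and fix a sub-multiplicative norm on $\A$ with $\|1\|=1$. Since all roots of $P$ have modulus greater than $1$, there is $\delta\in(0,1)$ such that
\begin{equation}
\label{decay}
\|\xi^{-\ell}\|=O(\delta^\ell).
\end{equation}
Since $\lambda$ is a simple root, $\A$ splits as a product $\R\times\A'$, the first coordinate being the value at $\lambda$. Put $\eps:=(1,0)$ in this decomposition. As $\lambda$ strictly dominates the other roots,
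\begin{equation}
\label{idempotent}
\lim_{k\to\infty}\lambda^{-k}\xi^k=\eps=\lim_{t\to\lambda}\,(\lambda-t)(\xi-t)^{-1}.
\end{equation}
Finally, choose positive integers $p,q$ with $|z|<p/q<\lambda$ for every root $z\neq\lambda$ (and simply $p/q<\lambda$ if $d=1$), and set $\theta:=q\xi-p\in\cO$. This element is invertible in $\A$. It is positive at $\lambda$ and negative at every other real root of $P$.

\section*{Step 1: an interior point of a cone}

We claim that for some integer $h\geq0$, the point $(\eps,\eps)$ is interior to the convex cone generated in $\A^2$ by the vectors
\begin{equation}
\label{generators}
\xi^{-i}(1,0),\qquad\xi^{-i}(0,1),\qquad\xi^{-i}(\theta,\theta^{-1})\qquad(0\leq i\leq h).
\end{equation}
It suffices to prove this for the cone $\cC$ obtained by allowing all $i\geq0$. Indeed, the vertices of a simplex in $\cC$ surrounding $(\eps,\eps)$ involve only finitely many generators.

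Suppose that $(\eps,\eps)$ is not interior to $\cC$. Then there are linear forms $\varphi_1,\varphi_2$ on $\A$, not both zero, such that $\varphi_1(f)+\varphi_2(f')\geq0$ for all $(f,f')\in\cC$, and
\begin{equation}
\label{separation}
\varphi_1(\eps)+\varphi_2(\eps)\leq0.
\end{equation}
Since $(\xi-t)^{-1}=\sum_{i\geq0}\xi^{-i-1}t^i$ for small $t$, the three rational functions
\begin{align*}
R_j(t)&:=\varphi_j\left((\xi-t)^{-1}\right)\qquad(j=1,2),\\
R_3(t)&:=\varphi_1\left(\theta(\xi-t)^{-1}\right)+\varphi_2\left(\theta^{-1}(\xi-t)^{-1}\right)
\end{align*}
have non-negative Taylor coefficients at $0$. They vanish at infinity, and their poles are roots of $P$. The negative powers of $\xi$ span $\A$, so $R_1$ and $R_2$ are not both zero, and the smaller of their radii of convergence is a finite number $z>0$. By Pringsheim's theorem, a power series with non-negative coefficients is singular at its radius of convergence. Hence $z$ is a pole of $R_1$ or $R_2$, and in particular a root of $P$. If $n\geq1$ is the larger of the two pole orders at $z$, then the numbers
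$$c_j:=\lim_{t\uparrow z}\,(z-t)^nR_j(t)\qquad(j=1,2)$$
are non-negative and not both zero.

Write $\theta=U(\xi)$ and $\theta^{-1}=V(\xi)$ with $U,V\in\R[x]$. As $x-t$ divides both $U(x)-U(t)$ and $V(x)-V(t)$, the function $R_3-UR_1-VR_2$ is a polynomial. Therefore the Taylor series of $R_3$ converges on $[0,z)$, and
$$0\leq\lim_{t\uparrow z}\,(z-t)^nR_3(t)=\theta(z)c_1+\theta(z)^{-1}c_2.$$
This forces $\theta(z)>0$, that is, $z=\lambda$. By \eqref{idempotent}, we then have $n=1$ and $c_j=\varphi_j(\eps)$. This contradicts \eqref{separation} and proves the claim.

\section*{Step 2: rounding at a single vertex}

Put $N:=|P(0)|$. Then $N\geq2$ and $N\in\xi\cO$. Fix an integer $c\geq2$ with $N\delta^c<1$, and an integer $a\geq2\max_{0\leq i<d}\|\xi^i\|$. From now on, $k$ is a large integer, and all implied constants depend only on the data fixed so far. Define
$$L:=ck,\qquad s:=\left\lceil2L\log_2\|\xi\|\right\rceil,\qquad\Lambda:=2^{-s}\cO.$$
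The edge lengths will belong to the set
$$\cL:=\{k,k+1,\ldots,k+h\}\cup\{L\},$$
where we assume that $L>k+h$. The edges of length $L$ serve only to adjust the degrees modulo $N^k$. To define the labels, let
$$\Phi:=\{a\}\cup\left\{a+2^{-j}\xi^i\colon0\leq i<d,\ 0\leq j\leq s\right\}.$$
A \emph{type} is an element $\sigma=(u,b)$ of $\cT:=\Phi\times\{0,1\}$, and its label is $f_\sigma:=\theta^bu\in\Lambda$. There are $O(k)$ types. Since $\|u-a\|\leq a/2$ for $u\in\Phi$, the labels are invertible, with $\|f_\sigma\|+\|f_\sigma^{-1}\|=O(1)$, and their values at $\lambda$ lie in a fixed compact subset of $(0,\infty)$. Consequently, for large $k$, all $\ell\in\cL$ and all $\sigma,\tau\in\cT$,
\begin{equation}
\label{small}
\|J_\ell(f_\sigma,f_\tau)\|=O(\delta^\ell)\qquad\text{and}\qquad J_\ell(f_\sigma,f_\tau)\text{ is positive at }\lambda.
\end{equation}

If a vertex of type $\sigma$ sends $m^\ell_\tau$ oriented edges of length $\ell$ to vertices of type $\tau$, then \eqref{vertex} reads
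\begin{equation}
\label{star}
\sum_{\ell\in\cL}\sum_{\tau\in\cT}m^\ell_\tau\,J_\ell(f_\sigma,f_\tau)=f_\sigma.
\end{equation}
Set $T_\ell:=k^2$ for $\ell\neq L$, and $T_L:=kN^k$. In the next statement, solutions may have entries of either sign.

\begin{lemma}
\label{lm:rounding}
Let $k$ be large enough. For every type $\sigma$ and every real solution $m$ of \eqref{star}, there is an integer solution $\widetilde m$ such that $|\widetilde m^\ell_\tau-m^\ell_\tau|\leq T_\ell$ for all $\ell,\tau$.
\end{lemma}

\begin{proof}
Write $f=f_\sigma$, and put
$$n_\ell:=\sum_\tau m^\ell_\tau,\qquad S_\ell:=\sum_\tau m^\ell_\tau f_\tau,\qquad I_\ell:=\frac{\xi^\ell S_\ell-n_\ell f}{\xi^{2\ell}-1}.$$
Equation \eqref{star} says that $\sum_\ell I_\ell=f$, and the definition of $I_\ell$ is equivalent to
\begin{equation}
\label{inverse}
S_\ell=\xi^\ell I_\ell+\xi^{-\ell}(n_\ell f-I_\ell).
\end{equation}
We round successively the $n_\ell$, the $I_\ell$, the $S_\ell$ and the $m^\ell_\tau$.

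First, let $\widetilde n_\ell:=\lfloor n_\ell\rfloor$ for $\ell\neq L$, and choose an integer $\widetilde n_L$ such that
\begin{equation}
\label{congruence}
|\widetilde n_L-n_L|\leq N^k\qquad\text{and}\qquad\sum_{\ell\in\cL}\widetilde n_\ell\equiv1\pmod{N^k}.
\end{equation}

Next, every point of $\A$ is within $O(2^{-s})$ of $\Lambda$. For $\ell\neq k$, apply this to $\xi^{-\ell}(I_\ell-\widetilde n_\ell f)$. We obtain $\widetilde I_\ell$ such that
\begin{equation}
\label{coset}
\widetilde I_\ell\in\widetilde n_\ell f+\xi^\ell\Lambda\qquad\text{and}\qquad\|\widetilde I_\ell-I_\ell\|=O\left(2^{-s}\|\xi\|^L\right).
\end{equation}
Define $\widetilde I_k:=f-\sum_{\ell\neq k}\widetilde I_\ell$. Then \eqref{coset} also holds for $\ell=k$. The estimate follows because $\cL$ has bounded size. For the membership, note that $N^k\Lambda$ and all the $\xi^\ell\Lambda$ are contained in $\xi^k\Lambda$, so that by \eqref{congruence},
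$$\widetilde I_k-\widetilde n_kf=\Big(1-\sum_{\ell\in\cL}\widetilde n_\ell\Big)f-\sum_{\ell\neq k}\big(\widetilde I_\ell-\widetilde n_\ell f\big)\in\xi^k\Lambda.$$

Now define $\widetilde S_\ell$ from $\widetilde n_\ell$ and $\widetilde I_\ell$ by formula \eqref{inverse}. By \eqref{coset}, we have $\widetilde S_\ell\in\Lambda$. Moreover,
$$\widetilde S_\ell-S_\ell=(\xi^\ell-\xi^{-\ell})(\widetilde I_\ell-I_\ell)+(\widetilde n_\ell-n_\ell)\,\xi^{-\ell}f.$$
The first term has norm $O(2^{-s}\|\xi\|^{2L})=O(1)$. The second has norm $O(\delta^\ell)$ if $\ell\neq L$, and $O(N^k\delta^{ck})$ if $\ell=L$. Hence $\|\widetilde S_\ell-S_\ell\|=O(1)$.

It remains to find, for each $\ell$, integers $\widetilde m^\ell_\tau$ close to $m^\ell_\tau$ with
\begin{equation}
\label{moments}
\sum_\tau\widetilde m^\ell_\tau\,(1,f_\tau)=(\widetilde n_\ell,\widetilde S_\ell).
\end{equation}
They will then solve \eqref{star}, because $\sum_\ell\widetilde I_\ell=f$. Start from the integer parts $\lfloor m^\ell_\tau\rfloor$. The right side of \eqref{moments} minus the left side is then a pair $(\nu,W)\in\Z\times\Lambda$ with
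$$|\nu|+\|W\|=O\left(k+|\widetilde n_\ell-n_\ell|\right).$$
Write the coordinates of $W-\nu a\in\Lambda$ in binary:
$$W-\nu a=\sum_{i=0}^{d-1}\sum_{j=0}^{s}b_{ij}\,2^{-j}\xi^i,$$
where $b_{ij}\in\{0,1\}$ for $j\geq1$, and the $b_{i0}$ are integers of size $O(1+|\nu|+\|W\|)$. Add $b_{ij}$ to the entry of type $(a+2^{-j}\xi^i,0)$, and $\nu-\sum_{i,j}b_{ij}$ to the entry of type $(a,0)$. This achieves \eqref{moments}. Each entry has moved by $O(k)$ if $\ell\neq L$, and by $O(k+N^k)$ if $\ell=L$. For large $k$, this is at most $T_\ell$.
\end{proof}

\section*{Step 3: a symmetric real solution}

We show that for large $k$, there are real numbers
\begin{equation}
\label{symmetric}
M^\ell_{\sigma\tau}=M^\ell_{\tau\sigma}\geq3T_\ell\qquad(\ell\in\cL,\ \sigma,\tau\in\cT)
\end{equation}
such that, for every $\sigma$, the row $M_\sigma:=(M^\ell_{\sigma\tau})_{\ell,\tau}$ solves \eqref{star}.

Begin by giving every $M^\ell_{\sigma\tau}$ the value $3T_\ell$. The left side of \eqref{star} then falls short of $f_\sigma$ by $f_\sigma r_\sigma$, where \eqref{small} gives
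\begin{equation}
\label{remainder}
\|r_\sigma-1\|=O\left(k^3\delta^k+k^2(N\delta^c)^k\right)=o(1),
\end{equation}
uniformly in $\sigma$. We supply the missing amount separately for each pair of types $\sigma=(u,0)$, $\tau=(u,1)$. For $0\leq i\leq h$, add a number $\alpha_i\geq0$ to $M^{k+i}_{\sigma\sigma}$, a number $\beta_i\geq0$ to $M^{k+i}_{\tau\tau}$, and a number $\gamma_i\geq0$ to both $M^{k+i}_{\sigma\tau}$ and $M^{k+i}_{\tau\sigma}$. Divide the equations for $\sigma$ and $\tau$ by $f_\sigma$ and $f_\tau=\theta f_\sigma$ respectively. We see that suitable $\alpha_i,\beta_i,\gamma_i$ exist exactly when $(r_\sigma,r_\tau)$ is a non-negative combination of the vectors
$$\big(J_{k+i}(1,1),0\big),\qquad\big(0,J_{k+i}(1,1)\big),\qquad\big(J_{k+i}(1,\theta),J_{k+i}(1,\theta^{-1})\big).$$
This condition is unchanged if we multiply these vectors by $\xi^k$ and the target by $\lambda^{-k}\xi^k$. Now, for fixed $i$ and $f\in\A$,
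$$\xi^kJ_{k+i}(1,f)=\frac{\xi^{-i}f-\xi^{-k-2i}}{1-\xi^{-2k-2i}}\ \xrightarrow[k\to\infty]{}\ \xi^{-i}f.$$
So the rescaled vectors converge to those in \eqref{generators}. The rescaled target converges to $(\eps,\eps)$ uniformly in $u$, by \eqref{idempotent} and \eqref{remainder}. Step 1 and Lemma \ref{lm:stable} therefore provide $\alpha_i,\beta_i,\gamma_i$ for all $u\in\Phi$, once $k$ is large.

\section*{Step 4: construction of the graph}

Fix $k\geq3$ large enough for Steps 2 and 3. For each type $\sigma$, apply Lemma \ref{lm:hull} to the affine space of real solutions of \eqref{star}, with the norm $\max_{\ell,\tau}|m^\ell_\tau|/T_\ell$. Its hypothesis is Lemma \ref{lm:rounding}. We obtain a convex combination
$$M_\sigma=\sum_{m\in Z_\sigma}\pi_{\sigma,m}\,m,$$
where $Z_\sigma$ is a finite set of integer solutions of \eqref{star}. By \eqref{symmetric}, all their entries satisfy $m^\ell_\tau\geq T_\ell>0$. The symmetry of $M$ means that
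\begin{equation}
\label{balance}
\sum_{m\in Z_\sigma}\pi_{\sigma,m}\,m^\ell_\tau=\sum_{m\in Z_\tau}\pi_{\tau,m}\,m^\ell_\sigma\qquad(\ell\in\cL,\ \sigma,\tau\in\cT).
\end{equation}
Regard this as a homogeneous linear system in the unknowns $\pi_{\sigma,m}$, with integer coefficients. Its non-negative solutions form a non-zero rational polyhedral cone. Hence it has a non-zero solution in even non-negative integers, which we denote by $\pi$ again.

For each $\sigma$ and $m\in Z_\sigma$, create $\pi_{\sigma,m}$ vertices labeled $f_\sigma$. Give each of them $m^\ell_\tau$ half-edges marked $(\sigma,\tau,\ell)$, for all $\tau$ and $\ell$. By \eqref{balance}, the marks $(\sigma,\tau,\ell)$ and $(\tau,\sigma,\ell)$ occur equally often, and each mark $(\sigma,\sigma,\ell)$ occurs an even number of times. We can therefore pair every half-edge marked $(\sigma,\tau,\ell)$ with another one marked $(\tau,\sigma,\ell)$, forming an edge of length $\ell$.

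Let $\Gamma$ be any connected component of the resulting graph. It is a core, it satisfies \eqref{vertex} by \eqref{star}, and its currents are positive at $\lambda$ by \eqref{small}. Lemma \ref{lm:eigen} now gives the required graph $G$, which has no loops or multiple edges because all lengths are at least $3$. This proves Theorem \ref{th:main}.

\section*{Step 5: growth rates and divisors}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $z$ be a root of $\chi_G$. By Lemma \ref{lm:classical}(a), all conjugates of $z$ have modulus at least $1$. If $|z|=1$, then $1/z=\bar z$ is one of them, so the set of conjugates is stable under inversion. They then all have modulus $1$, and $z$ is a root of unity by Kronecker's theorem.

Conversely, write $P=P_1P_2$ with $P_1,P_2\in\Z[x]$ monic, where the roots of $P_1$ are roots of unity and those of $P_2$ have modulus greater than $1$. Choose $m,j\geq1$ such that $P_1$ divides $(x^m-1)^j$. Let $Q(x):=\prod_z(x-z^m)\in\Z[x]$, where $z$ runs over the roots of $P_2$ with multiplicity. Then $P_2$ divides $Q(x^m)$. Theorem \ref{th:main}, applied to $(x-n)Q$ for a large integer $n$, gives a core $G=(V,E)$ such that $Q$ divides $\chi_G$. As $\rho(G)=n>1$, this core is not a cycle, so $|E|>|V|$. Passing to a connected cyclic cover of degree $j$, we may assume that $|E|-|V|\geq j$. By parts (b) and (d) of Lemma \ref{lm:classical}, $\chi_G$ is then divisible by $(x-1)^jQ$. Subdividing as in part (c) completes the proof.
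\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
The equivalence of (a) and (b) was recalled in the introduction. If (b) holds, the conjugates of $\lambda$ are roots of $\chi_G$, so they have modulus at most $\lambda$. None is a root of unity, and (c) follows from Corollary \ref{cor}.

Assume (c). We recall the standard argument showing that a power of $\lambda$ strictly dominates its other conjugates. Let $z_1,\ldots,z_m$ be the conjugates of $\lambda$ that have modulus $\lambda$. Given $j$, choose a Galois automorphism $\kappa$ with $\kappa(\lambda)=z_j$. From $z_i\bar z_i=\lambda^2$ we get $|\kappa(z_i)|\,|\kappa(\bar z_i)|=\lambda^2$. Both factors are at most $\lambda$, so $\kappa$ permutes $z_1,\ldots,z_m$. It therefore fixes their product, which is $\pm\lambda^m$. Thus $z_j^m=\lambda^m$ for every $j$.

It follows that the minimal polynomial of $\lambda^m$ satisfies the hypothesis of Theorem \ref{th:main}, and there is a core with spectral radius $\lambda^m$. By Lemma \ref{lm:classical}(c), replacing its edges with paths of length $m$ gives a core with spectral radius $\lambda$.
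\end{proof}

Finally, let us see why the rank cannot be fixed in advance. By Theorem \ref{th:growth}, $p^{1/n}$ is a growth rate for every prime $p$ and every $n\geq1$. If $\rho(G)=p^{1/n}$, then $x^n-p$ divides $\chi_G$. By Lemma \ref{lm:classical}(a), $p$ divides $\deg v-1$ for some vertex $v$. So $p^{1/n}$ does not occur in $F_r$ when $p\geq2r$, and for each $r$ these numbers are dense in $[1,\infty)$.

\end{document}
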